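\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tb}{\widetilde b}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DB}{\underline\Omega}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}

\begin{document}

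\title[Minimal exponents on singular ambient varieties]{Minimal exponents and higher singularities on singular ambient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks and Perlman proved that a Cartier divisor in a variety with rational singularities has rational singularities exactly when its minimal exponent exceeds one. We extend this criterion to every codimension and to higher rational and higher Du Bois singularities. When the ambient variety is a local complete intersection, we show that their invariant already suffices, under an optimal hypothesis on the ambient singularities. This follows from an exact adjunction formula for minimal exponents. For other ambient varieties we give a criterion using higher Hodge pieces, and show by example that these are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth complex variety and let $W\subseteq Y$ be a local complete intersection of pure codimension $e$. The \emph{minimal exponent} $\ta(Y,W)$, defined in \cite{Sa94} for hypersurfaces and in \cite{CDMO} in general, determines the higher singularity classes of $W$:
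\begin{equation}\label{e:smooth}
W\text{ is $k$-Du Bois}\iff \ta(Y,W)\geq k+e,\qquad
W\text{ is $k$-rational}\iff \ta(Y,W)>k+e.
\end{equation}
See \cite{MP22,CDMO,CDM} and the references there for the hypersurface case, which begins with Saito's criterion for rational singularities \cite{Sa93}.

Building on \cite{Di1}, Dirks and Perlman \cite{DP} allowed the ambient variety to be singular. Given a function $f$ on a variety $X$, they use the lowest Hodge piece of $\IC_X$ to define a microlocal $b$-function $\tb_{(X,f)}(s)$, whose largest root is $-\ta(X,f)$. Their main result \cite[Theorem A]{DP} says that if $X$ has rational singularities, then the divisor of $f$ has rational singularities if and only if $\ta(X,f)>1$.

They do not expect this invariant to detect higher singularities, unless the lowest Hodge piece generates the Hodge filtration \cite[Remark 5.4]{DP}. The most direct extension is indeed false. The cone $X=V(x_1^2+\dots+x_5^2)$ is $1$-rational and $\ta(X,x_5)=3$ by \cite[Example 4.9]{DP}, but the divisor of $x_5$ is not $1$-rational. We show that the invariant does detect higher singularities once $X$ is slightly milder, and we determine exactly how mild it must be.

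We work in the following setting. Let $X\subseteq Y$ be an irreducible subvariety of codimension $c$ with rational singularities. Let $f_1,\dots,f_r\in\cO_Y(Y)$ cut out a nonempty subscheme $Z\subseteq X$ of pure codimension $r\geq1$. In analogy with \cite{CDMO}, put
\[
\ta(X,Z)=\ta\Big(X\times(\A^r\setminus\{0\}),\ \sum_{j=1}^r\eta_jf_j\Big).
\]
For $r=1$ this is $\ta(X,f_1)$.

\begin{thmx}\label{t:A}
Let $k\geq0$, and suppose that $X$ is a local complete intersection with $(k+r)$-Du Bois singularities. Then
\[
Z\text{ is $k$-Du Bois}\iff\ta(X,Z)\geq k+r,\qquad
Z\text{ is $k$-rational}\iff\ta(X,Z)>k+r.
\]
\end{thmx}

\noindent We deduce this from a formula relating the minimal exponents of the three inclusions in $Z\subseteq X\subseteq Y$.

\begin{thmx}\label{t:B}
Suppose that $X$ is a local complete intersection with rational singularities. Then
\[
\ta(Y,Z)=c+\ta(X,Z)
\]
whenever at least one of the two sides is at most $\ta(Y,X)$.
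\end{thmx}

\noindent If $X$ is smooth, then $\ta(Y,X)=\infty$ and this is the formula for a change of embedding \cite[Proposition 4.14]{CDMO}. Chen's inversion of adjunction \cite{Ch} compares $\ta(Y,Z)$ with $\ta(Y,X)$. Theorem \ref{t:B} instead computes $\ta(Y,Z)$ on $X$ itself.

For ambient varieties that are not local complete intersections, we follow the suggestion in \cite[Remark 5.4]{DP} to use higher Hodge pieces. The first $k+1$ pieces of $\IC_X$ define a number $\ta_k(X,Z)$, with $\ta_k(X,Z)\leq\ta_0(X,Z)=\ta(X,Z)$; see \eqref{e:def}. We use the singularity classes of \cite{SVV}, recalled in Section \ref{s:higher}.

\begin{thmx}\label{t:C}
Suppose that $X$ is normal and pre-$k$-rational.
\begin{enumerate}
\item If $\ta_k(X,Z)\geq k+r$, then $Z$ is reduced and pre-$k$-Du Bois.
\item If $\ta_k(X,Z)>k+r$, then $Z$ is normal and pre-$k$-rational.
\end{enumerate}
Both converses hold if $\codim_Z(Z_{\rm sing})\geq k+2$. In particular, for every $X$ with rational singularities and every $r$, the scheme $Z$ has rational singularities if and only if $\ta(X,Z)>r$.
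\end{thmx}

\noindent The case $r=1$ of the last assertion is \cite[Theorem A]{DP}. The codimension condition holds whenever $Z$ is $k$-rational. Some such condition is needed, since the $\mathsf A_1$ surface in $\A^3$ is pre-$k$-rational for all $k$ and has minimal exponent $3/2$.

Part (1) for $k=0$ is essentially \cite[Corollary 1.6]{Di1}, and our proof adapts the use of the $V$-filtration in \cite{CDMO,CDM}. As reported in \cite{Di2}, forthcoming work of Chen, Dirks and Olano contains $V$-filtration containments for Cartier divisors that are closely related to the converses for $r=1$.

One would like Theorem \ref{t:A} to hold for every $k$-rational $X$. Our last result shows that its hypotheses cannot be relaxed in this way. Note that the Du Bois hypothesis says $\ta(Y,X)\geq c+k+r$.

\begin{thmx}\label{t:D}
Let $k,r\geq1$.
\begin{enumerate}
\item For every rational $a$ with $0<a<k+r$, there is a hypersurface $X$ with $\ta(Y,X)=1+a$, and a subscheme $Z\subseteq X$ of codimension $r$ with $\ta(X,Z)>k+r$ that is not $k$-Du Bois.
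\item For every $\eps>0$, there is a hypersurface $X$ and a subscheme $Z\subseteq X$ of codimension $r$ with $\ta(Y,Z)<\ta(Y,X)+\eps$ for which the formula of Theorem \ref{t:B} fails.
\item There is a $2$-rational (hence $2$-Du Bois) variety $X$ and a function $f$ with $\ta(X,f)>2$ whose divisor is not pre-$1$-Du Bois.
\end{enumerate}
\end{thmx}

\subsection*{Organization}
Section \ref{s:prelim} recalls the background. Theorem \ref{t:C} is proved in Section \ref{s:general}, Theorems \ref{t:B} and \ref{t:A} in Section \ref{s:adj}, and Theorem \ref{t:D} in Section \ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}

\subsection{The basic set-up}
We keep $Z\subseteq X\subseteq Y$ as in the introduction. Since $X$ is Cohen--Macaulay, so is $Z$, and the $f_j$ form a regular sequence on $X$ along $Z$.

All $\cD$-modules are left modules. If $W\subseteq Y$ has pure codimension $e$, we index the Hodge filtration of $\IC_W$ as a submodule of $\cH^e_W(\cO_Y)$. Thus $F_{-1}\IC_W=0$, and $\omega_Y\otimes F_0\IC_W$ is the Grauert--Riemenschneider sheaf $\omega_W^{\rm GR}$. We write $\pd$ for projective dimension over $\cO_Y$.

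\subsection{Hodge modules and V-filtrations}
Let $(\cN,F)$ be a direct summand of a filtered $\cD$-module underlying a mixed Hodge module, with $F_{-1}\cN=0$. If $\tau$ defines a smooth divisor, let $V_\tau$ be the $V$-filtration along it, indexed so that $\de_\tau\tau-\gamma$ is nilpotent on $\Gr^\gamma_{V_\tau}$. We use the following facts from \cite[\S3.2]{Sa88} and \cite[\S2]{Sa90}.
\begin{enumerate}
\item[(H1)] We have $F_0\cN\subseteq V^0_\tau\cN$, and $\tau\colon F_0V^\gamma_\tau\cN\to F_0V_\tau^{\gamma+1}\cN$ is bijective for $\gamma>0$. Hence a section of $F_0\cN$ supported on $V(\tau)$ is killed by $\tau$, and is zero if it lies in $V^1_\tau\cN$.
\item[(H2)] If $\cN$ is given on the complement of $V(\tau)$, with open embedding $j$, then $F_{-1}j_*\cN=0$ and $F_0j_*\cN=V^0_\tau j_*\cN\cap j_*F_0\cN$.
\item[(H3)] For the projection $\pi\colon Y\times\PP^c\to Y$, the map $\pi_*(\omega_{\PP^c}\otimes F_0\cN)\to\cH^0\pi_+\cN$ is injective, by strictness of the direct image.
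\end{enumerate}

For a mixed Hodge module $\cM$ on $Y$, its graph embedding along $f=(f_1,\dots,f_r)$ is
\[
\cB_f(\cM)=\bigoplus_{\nu\in\mathbf N^r}\cM\de_t^\nu\delta,\qquad
F_p\cB_f(\cM)=\bigoplus_\nu F_{p-|\nu|}\cM\,\de_t^\nu\delta.
\]
It has a $V$-filtration along $t=0$ such that $s+\lambda$ is nilpotent on $\Gr_V^\lambda$, where $s=-\sum\de_{t_j}t_j$. The map $m\de_t^\nu\delta\mapsto\nu!\,[m/f^{\nu+\mathbf 1}]$ identifies $\cB_f(\cM)/(t)\cB_f(\cM)$ with the local cohomology module $\cH^r_f(\cM)$.

We need three consequences of \cite[Theorems 1.1 and 1.2]{CD}. First, $V^{>r}=(t)V^{>r-1}$. Second, the Hodge filtration on local cohomology is computed by a Koszul complex in degrees $0,\dots,r$:
\begin{equation}\label{e:CD}
F_p\cH^i_f(\cM)=\cH^i\big[F_pV^0\cB_f(\cM)\xrightarrow{t}F_pV^1\cB_f(\cM)^{\oplus r}\xrightarrow{t}\cdots\xrightarrow{t}F_pV^r\cB_f(\cM)\big].
\end{equation}
Third, the kernel of $(\de_{t_j})_j\colon\Gr^r_V\to(\Gr_V^{r-1})^{\oplus r}$, with the induced filtration, underlies $\cH^{-r}i^*\cM$ up to a shift of $F$. Here $i$ is the inclusion of $V(f)$.

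For a single function $h$, let $\tB_h(\cM)=\cM[\de_t^{\pm1}]\delta$ be the partial microlocalization, with $F$ given by the same formula and with its microlocal $V$-filtration; see \cite{Sa94} and \cite[\S2.4]{DP}. The map $\de_t\colon F_pV^\lambda\to F_{p+1}V^{\lambda-1}$ is bijective. Up to a shift of $F$, each $\Gr_V^\lambda\tB_h(\cM)$ is a filtered direct summand of the vanishing cycles $\varphi_h\cM$. In particular, $F_p\Gr_V^\lambda\tB_h(-)$ is an exact functor. We omit $\cM$ when it is the structure sheaf.

\subsection{Minimal exponents}\label{s:minexp}
For a function $h$ on a smooth variety, $\ta(h)\geq\lambda$ if and only if $\delta\in V^\lambda\tB_h$. The local minimal exponent is lower semicontinuous, does not increase under restriction to a smooth subvariety, and is additive for sums of functions in separate variables \cite{Sa94,MP20}. If $W$ is cut out by a regular sequence $g_1,\dots,g_e$, then $\ta(Y,W)$ is the minimal exponent of $\sum\xi_ig_i$ on $Y\times(\A^e\setminus\{0\})$ \cite[Theorem 1.1]{CDMO}.

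For $r=1$, the polynomial $\tb_{(X,f)}(s)$ is the monic polynomial of least degree with
\begin{equation}\label{e:b}
\tb_{(X,f)}(s)\,F_0\IC_X\,\delta\subseteq\cD_Y[s,\de_t^{-1}]\,\de_t^{-1}F_0\IC_X\,\delta\quad\text{in }\tB_f(\IC_X).
\end{equation}
The number $\ta(X,f)$ is positive, and is the largest $\lambda$ with $F_0\IC_X\,\delta\subseteq V^\lambda\tB_f(\IC_X)$; see \cite[Lemma 3.4 and \S5.3]{DP}. For general $r$, let $h=\sum\eta_jf_j$ and $U=\A^r\setminus\{0\}$, and define
\begin{equation}\label{e:def}
\ta_k(X,Z)=\sup\big\{\lambda\ \big|\ F_p\IC_X\,\de_t^{-p}\delta\subseteq V^\lambda\tB_h(\IC_X\boxtimes\cO_U)\text{ for }0\leq p\leq k\big\}.
\end{equation}
From now on we write $\cB=\cB_f(\IC_X)$ and
\[
E_p=\{v\in F_pV^r\cB\mid \de_{t_j}v\in V^{>r-1}\cB\text{ for all }j\}.
\]
This is an $\cO_Y[t]$-submodule of $F_p\cB$.

\begin{lem}\label{l:translate}
We have $\ta_k(X,Z)\geq k+r$ if and only if $F_k\cB=F_kV^r\cB$. We have $\ta_k(X,Z)>k+r$ if and only if $F_k\cB=E_k$.
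\end{lem}

\begin{proof}
The map $m\de_t^\nu\delta\mapsto m\eta^\nu\de_t^{|\nu|}\delta$ embeds $\cB$ in $\tB_h(\IC_X\boxtimes\cO_{\A^r})$, strictly for $V$; see \cite[\S6]{DP} and \cite{CDMO}. By quasi-coherence, $m\delta$ lies in $V^\lambda$ over $Y\times U$ if and only if
\begin{equation}\label{e:large}
m\de_t^\nu\delta\in V^{\lambda-|\nu|}\cB\quad\text{for all }|\nu|\gg0.
\end{equation}
For $r=1$ this also shows that $\ta(X,Z)=\ta(X,f_1)$.

If $v\in\cB$ and all $\de_{t_j}v$ lie in $V^{\gamma-1}$, then $(s+r)v=-\sum t_j\de_{t_j}v\in V^\gamma$, so $v\in V^{\min\{\gamma,r\}}$. Hence \eqref{e:large} can be tested at any one value of $|\nu|$ with $\lambda-|\nu|\leq r$. For $m\in F_p\IC_X$, take $\lambda=k+r-p$ and $|\nu|=k-p$ to get the first assertion. Take $\lambda$ slightly larger and $|\nu|=k-p+1$ to get the second.
\end{proof}

\subsection{Higher singularities}\label{s:higher}
Let $W\subseteq Y$ be reduced, of pure dimension $d$ and codimension $e$. Let $\mathbb D=R\mathcal Hom(-,\omega_W^\bullet)[-d]$. Following \cite{SVV}, $W$ is \emph{pre-$k$-Du Bois} if $\cH^i\DB^p_W=0$ for $i>0$ and $p\leq k$. It is \emph{pre-$k$-rational} if $\cH^i\mathbb D\DB_W^{d-p}=0$ in the same range. It is \emph{$k$-rational} if it is normal and pre-$k$-rational, and $\codim_W(W_{\rm sing})\geq2k+2$. For local complete intersections this agrees with the notion in \eqref{e:smooth}.

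The condition $\mathrm{HRH}(W)\geq k$ means that $F_k\cH^i_W(\cO_Y)=0$ for $i>e$ and $F_k\cH^e_W(\cO_Y)=F_k\IC_W$. For normal $W$, by \cite[Theorem B]{SVV} and \cite{DOR,PP},
\begin{equation}\label{e:HRH}
W\text{ is pre-$k$-rational}\iff W\text{ is pre-$k$-Du Bois and }\mathrm{HRH}(W)\geq k.
\end{equation}

\begin{lem}\label{l:pd}
Suppose that $F_k\cH^i_W(\cO_Y)=0$ for $i>e$. Then $W$ is pre-$k$-Du Bois if and only if $\pd\Gr^F_p\cH^e_W(\cO_Y)\leq e+p$ for $0\leq p\leq k$.
\end{lem}

\begin{proof}
Let $n=\dim Y$ and $G_p=\Gr^F_p\cH^e_W(\cO_Y)$. For $p\leq k$, \cite[Proposition 5.5]{MP22} gives $\DB_W^p\cong R\mathcal Hom(C_p,\omega_Y)[e+p]$, where
\[
C_p=[\Omega_Y^{n-p}\otimes G_0\to\cdots\to\Omega_Y^n\otimes G_p]
\]
is the graded de Rham complex, in degrees $-p,\dots,0$. If $\pd G_j\leq e+j$ for $j<p$, then the terms of negative degree form a complex of projective dimension at most $e+p$. So $\mathcal Ext^i(C_p,\omega_Y)\cong\mathcal Ext^i(G_p,\cO_Y)$ for $i>e+p$. The lemma follows by induction on $p$.
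\end{proof}

\section{Local cohomology and higher singularities}\label{s:general}

In this section we prove Theorem \ref{t:C}. Write $\cH_Z=\cH_Z^{c+r}(\cO_Y)$. As the first nonzero local cohomology module, it has no sections supported in dimension less than $\dim Z$. The morphism of Hodge modules $\IC_X(-c)\to R\Gamma_X(\cO_Y)[c]$ induces a map
\[
\rho\colon\cB\longrightarrow\cH^r_f(\IC_X)\longrightarrow\cH_Z.
\]

\begin{lem}\label{l:IC}
If $Z$ is reduced, then $\rho(E_p)=F_p\IC_Z$ for all $p$.
\end{lem}

\begin{proof}
Let $K\subseteq\Gr_V^r\cB$ be the common kernel of the $\de_{t_j}$, so that $F_pK$ is the image of $E_p$. Since $\rho$ kills $V^{>r}\cB\subseteq(t)\cB$, it induces a map $K\to\cH_Z$. Let $S=Z_{\rm sing}$. Along $Z\setminus S$ the variety $X$ is smooth and the $f_j$ are part of a coordinate system. So off $S$ this map is a filtered isomorphism onto $\IC_Z$.

The module $K$ underlies $\cH^{-r}i^*\IC_X$, which has weights at most $\dim Z$. Let $K'$ be its quotient by the largest submodule supported on $S$. Then $W_{\dim Z-1}K'$ is supported on $S$, hence zero. Thus $K'$ is pure and has no summand supported on $S$, so $K'=\IC_Z$ as filtered modules. The composition $K\to K'\subseteq\cH_Z$ agrees with $\rho$ off $S$, hence everywhere. The lemma follows from strictness of $K\to K'$.
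\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
By \eqref{e:HRH}, the cohomology modules of the cone of $\IC_X(-c)\to R\Gamma_X(\cO_Y)[c]$ have $F_k=0$. By \eqref{e:CD}, this property is preserved by local cohomology along $f$. Therefore
\begin{equation}\label{e:HZ}
F_p\cH_Z^{c+i}(\cO_Y)=\cH^i\big[F_pV^0\cB\to\cdots\to F_pV^r\cB\big]\quad\text{for all $i$ and }p\leq k.
\end{equation}
In particular $F_p\cH_Z=\rho(F_pV^r\cB)$ for $p\leq k$, and $Z_{\rm red}$ satisfies the hypothesis of Lemma \ref{l:pd}. Applying that lemma to $X$ gives
\begin{equation}\label{e:pdB}
\pd\Gr^F_p\cB\leq c+p\quad\text{for }0\leq p\leq k.
\end{equation}

Since $X$ has rational singularities, $F_0\IC_X=\omega_X\otimes\omega_Y^{-1}$. By adjunction for the regular sequence $f$, the image $\rho(F_0\cB)$ is the submodule of $\cH_Z$ killed by the ideal of $Z$. That is,
\begin{equation}\label{e:omega}
\rho(F_0\cB)=\omega_Z\otimes\omega_Y^{-1}.
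\end{equation}

(1) By Lemma \ref{l:translate} we have $F_k\cB\subseteq V^r\cB$, so \eqref{e:omega} equals $F_0\cH_Z$. The lowest Hodge piece is killed by the ideal of $Z_{\rm red}$ \cite[Lemme 3.2.6]{Sa88}, while $\omega_Z$ is a faithful $\cO_Z$-module. Hence $Z$ is reduced.

For $p\leq k$, the complex in \eqref{e:HZ} is now the Koszul complex of $t$ on $F_p\cB$. It resolves $F_p\cH_Z$, because $\cH^i_Z(\cO_Y)=0$ for $i<c+r$. So the Koszul complex on $\Gr^F_p\cB$ resolves $\Gr^F_p\cH_Z$. By \eqref{e:pdB} we get $\pd\Gr_p^F\cH_Z\leq c+r+p$, and $Z$ is pre-$k$-Du Bois by Lemma \ref{l:pd}.

(2) Now $F_p\cB=E_p$ for $p\leq k$, so $F_p\cH_Z=F_p\IC_Z$ by Lemma \ref{l:IC}. Thus $\mathrm{HRH}(Z)\geq k$. For $p=0$, \eqref{e:omega} gives $\omega_Z=\omega_Z^{\rm GR}$. As $Z$ is Cohen--Macaulay, it has rational singularities, and in particular is normal. We conclude by (1) and \eqref{e:HRH}.

For the converses, assume that $S=Z_{\rm sing}$ has codimension at least $k+2$ in $Z$ and that $Z$ is pre-$k$-Du Bois. Note that $Z$ is normal. Let $C$ be the Koszul complex of $t$ on $F_k\cB$, in degrees $-r,\dots,0$, and let $Q=F_k\cB/(t)F_k\cB$. Off $S$, the map $\rho$ makes $C$ a resolution of $F_k\cH_Z$.

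By \eqref{e:pdB} and Lemma \ref{l:pd}, both $C$ and $F_k\cH_Z$ have projective dimension at most $c+r+k$. Since $\codim_YS\geq c+r+k+2$, we get
\[
\cH^i_S(C)=\cH^i_S(F_k\cH_Z)=0\quad\text{for }i\leq1.
\]
The negative cohomology sheaves of $C$ are supported on $S$, so they vanish. Both $Q$ and $F_k\cH_Z$ are then the direct images of their restrictions to $Y\setminus S$. As $\cH_Z$ has no sections supported on $S$, it follows that $\rho$ maps $Q$ isomorphically onto $F_k\cH_Z$.

Hence $F_kV^r\cB$ surjects onto $Q$. If $Z$ is pre-$k$-rational, so does $E_k$, by \eqref{e:HRH} and Lemma \ref{l:IC}. Both submodules equal $F_k\cB$ off $t=0$. Nakayama's lemma gives $F_kV^r\cB=F_k\cB$, respectively $E_k=F_k\cB$, and Lemma \ref{l:translate} applies.

The last assertion is the case $k=0$, where the codimension condition follows from normality.
\end{proof}

\section{The adjunction formula}\label{s:adj}

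In this section we prove Theorems \ref{t:B} and \ref{t:A}. Theorem \ref{t:B} says that its two sides are either equal or both greater than $\ta(Y,X)$. This can be checked on a finite open cover of $Y$. We therefore assume that $X$ is cut out by a regular sequence $g_1,\dots,g_c$, with $c\geq1$. Since $X$ has rational singularities, $F_0\IC_X$ is generated by $[1/g_1\cdots g_c]$.

Put $G=\sum\xi_ig_i$ and $A=\ta(Y,X)$. Recall that $\ta(Y,Z)$ is the minimal exponent of $G+\sum\eta_jf_j$ on $Y\times(\A^{c+r}\setminus\{0\})$. Let $\mu$ be the minimal exponent of this function on the open subset $\eta\neq0$. We will compare both sides of the formula with $\mu$.

\subsection{Restriction to a smooth divisor}
The last assertion of the following lemma is a case of \cite[Theorem 1.1]{Ch}. We need the more precise first assertion.

\begin{lem}\label{l:restrict}
Let $h$ be a function on a smooth variety $P$, and let $T=V(\tau)$ be a smooth divisor with no component in $V(h)$. Let $\sigma\in\Q$ satisfy $\ta(h)\geq\sigma$ and $\ta(h|_T)\geq\sigma$, and put $\cN=\Gr_V^\sigma\tB_h$. Then $F_{-1}\cN=0$ and $[\delta]\in F_0V^1_\tau\cN$. If moreover $\ta(h|_{P\setminus T})>\sigma$, then $\ta(h)>\sigma$.
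\end{lem}

\begin{proof}
Let $\cM=\cO_P[1/\tau]$, with $F_p\cM=\cO_P\tau^{-p-1}$ for $p\geq0$. We have $F_0\tB_h=\cO_P[\de_t^{-1}]\delta\subseteq V^\sigma$. Similarly,
\[
F_0\tB_h(\cM/\cO_P)=\bigoplus_{j\geq0}\de_\tau^j\big(\tau^{-1}F_{-j}\tB_{h|_T}\big)\subseteq V^\sigma.
\]
By exactness, $F_0\Gr_V^\gamma\tB_h(\cM)=0$ for $\gamma<\sigma$. Hence $F_0\tB_h(\cM)\subseteq V^\sigma$, and applying $\de_t^{-1}$ gives $F_{-1}\tB_h(\cM)\subseteq V^{\sigma+1}$.

So the module $\cN'=\Gr_V^\sigma\tB_h(\cM)$, which contains $\cN$, has $F_{-1}\cN'=0$ and $[\tau^{-1}\delta]\in F_0\cN'$. By (H1) this class lies in $V^0_\tau\cN'$. Therefore $[\delta]\in\cN\cap V^1_\tau\cN'=V^1_\tau\cN$. Under the last hypothesis $[\delta]$ is supported on $T$, so it vanishes by (H1).
\end{proof}

\begin{lem}\label{l:mu}
We have $\ta(Y,Z)\leq\mu$, with equality if $\ta(Y,Z)\leq A$.
\end{lem}

\begin{proof}
The inequality is clear. Suppose that $\sigma=\ta(Y,Z)$ satisfies $\sigma\leq A$ and $\sigma<\mu$. The function $h=G+\sum\eta_jf_j$ restricts to $G$ on $\{\eta=0\}$. So near this locus, $h|_{\eta_1=0}$ has minimal exponent at least $\sigma$. Lemma \ref{l:restrict} with $\tau=\eta_1$ gives $\ta(h)>\sigma$ there. Hence $\ta(h)>\sigma$ everywhere, a contradiction.
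\end{proof}

It remains to compare $\mu$ with $c+\ta(X,Z)$. Replacing $(Y,X,f)$ by $(Y\times U,X\times U,\sum\eta_jf_j)$ changes neither of these numbers, nor $A$. In the next two propositions we therefore take $r=1$, so that
\[
\mu=\ta(H),\qquad\text{where }H=f+G\text{ on }Y\times\A^c.
\]

\subsection{The upper bound}

\begin{prop}\label{p:upper}
If $\mu\leq A$ and $\mu<\infty$, then $\tb_{(X,f)}(c-\mu)=0$. In particular, $c+\ta(X,f)\leq\mu$.
\end{prop}

\begin{proof}
Shrinking $Y$, we may assume that it is affine, and we work with global sections. By Lemma \ref{l:mu},
\[
\mu=\ta(Y,Z)\geq\mathrm{lct}(Y,Z)\geq\mathrm{lct}(Y,X)=c.
\]
Let $\cN=\Gr_V^\mu\tB_H$. Then $F_{-1}\cN=0$ and $[\delta]$ is a nonzero section of $F_0\cN$.

\smallskip
\noindent\emph{Step 1: $[\delta]\notin\sum_i\de_{\xi_i}\cN$.}
Let $j\colon Y\times\A^c\to Y\times\PP^c$ be the inclusion. Since $\cH^0\pi_+j_*\cN=\cN/\sum\de_{\xi_i}\cN$, by (H3) it suffices to show that $d\xi_1\wedge\dots\wedge d\xi_c\otimes[\delta]$ is a section of $\omega_{\PP^c}\otimes F_0j_*\cN$. By symmetry we may check this in the chart with coordinates $\tau=1/\xi_1$ and $\xi_i'=\xi_i/\xi_1$ for $i\geq2$. By (H2), we must show that
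\begin{equation}\label{e:log}
\tau^{-c-1}[\delta]\in V^0_\tau j_*\cN.
\end{equation}

The function $h=\tau H=\tau f+g_1+\sum_{i\geq2}\xi_i'g_i$ is regular on this chart. It satisfies $\ta(h)\geq\ta(Y,Z)=\mu$ and $\ta(h|_{\tau=0})\geq A\geq\mu$. By Lemma \ref{l:restrict}, the class of $\delta$ in $\cN_1=\Gr_V^\mu\tB_h$ lies in $V^1_\tau\cN_1$.

Over $\tau\neq0$, define an $\cO$-linear isomorphism $\iota\colon\tB_H\to\tB_h$ by $\de_t^i\delta\mapsto\tau^i\de_t^i\delta$. It commutes with $s$, with $\cD_Y$ and with the $\de_{\xi_i'}$, and
\[
\iota\circ\tau\de_\tau=(\tau\de_\tau-s)\circ\iota.
\]
By uniqueness it preserves the microlocal $V$-filtration, so it identifies $j_*\cN$ with $\cN_1[1/\tau]$. On the latter module, $-s$ is the sum of $\mu$ and a nilpotent $\cD$-linear operator. Thus $V_\tau^{\gamma+\mu}j_*\cN$ corresponds to $V^\gamma_\tau(\cN_1[1/\tau])$. We conclude that $\tau^{-c-1}[\delta]\in V_\tau^{\mu-c}j_*\cN$, which gives \eqref{e:log} since $\mu\geq c$.

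\smallskip
\noindent\emph{Step 2: lifting the functional equation.}
We use the comparison between Dwork cohomology and local cohomology (cf.\ \cite{DMSS}). Define
\[
\theta\colon\tB_H\to\tB_f(\cH^c_X(\cO_Y)),\qquad
\phi\,\xi^\nu\de_t^i\delta\mapsto\nu!\,[\phi/g^{\nu+\mathbf 1}]\,\de_t^{i-|\nu|}\delta\quad(\phi\in\cO_Y).
\]
A direct computation shows that $\theta$ is $\cD_Y[\de_t^{\pm1}]$-linear and that $\theta\circ s=(s-c)\circ\theta$. Its kernel is $\sum\de_{\xi_i}\tB_H$. Indeed, if $u_1,\dots,u_c$ are the graph coordinates for $g$, then setting $\de_{u_i}=\xi_i\de_t$ identifies $\tB_H$ with $\cB_g(\cO_Y)[\de_t^{\pm1}]$ and $\de_{\xi_i}$ with $-\de_tu_i$.

Since $\theta(\delta)$ generates $F_0\IC_X\,\delta$, equation \eqref{e:b} lifts to
\[
\tb_{(X,f)}(s+c)\,\delta=R\,\de_t^{-1}\delta+\sum_i\de_{\xi_i}v_i,
\]
with $R\in\cD_Y[s,\de_t^{-1}]$ and $v_i\in\tB_H$. The first term on the right lies in $V^{\mu+1}$. Choose a product $p(s)$ of factors $s+\gamma$ with $\gamma<\mu$ such that $p(s)v_i\in V^\mu$ for all $i$. Then
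\[
p(s)\,\tb_{(X,f)}(s+c)\,[\delta]\in\sum_i\de_{\xi_i}\cN.
\]
If $\tb_{(X,f)}(c-\mu)\neq0$, the polynomial on the left is a $\cD$-linear automorphism of $\cN$. This contradicts Step 1.
\end{proof}

\subsection{The lower bound}
As in \cite{Ch}, we add a Fermat polynomial in new variables to reduce to an integer threshold. The equations of $X$ must stay fixed, so the Thom--Sebastiani formula does not apply directly. We deal with this using a torus action.

\begin{prop}\label{p:lower}
If $\lambda\in\Q$ satisfies $\lambda\leq A$ and $\lambda<\mu$, then $c+\ta(X,f)>\lambda$.
\end{prop}

\begin{proof}
By Lemma \ref{l:mu} we have $\ta(Y,Z)>\lambda$. Since $\ta(X,f)>0$, we may assume $\lambda>c$. Write
\[
\sigma=\lambda+\beta=c+k+1,
\]
where $k\geq0$ is an integer and $\beta=m/\ell\in[0,1)$ with $\ell\geq2$. As $A>c+k$, the variety $X$ is $k$-rational. Let $q=w_1^\ell+\dots+w_m^\ell$, and let $Z^+$ be the divisor of $f+q$ on $X\times\A^m$.

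\smallskip
\noindent\emph{Claim: $\ta(Y\times\A^m,Z^+)>\sigma$.}
\smallskip

Granting this, $Z^+$ is $k$-rational by \eqref{e:smooth}. Theorem \ref{t:C} then gives the strict inequality in
\[
k+1<\ta(X\times\A^m,f+q)\leq\ta(X,f)+\beta,
\]
which proves the proposition. The second inequality is part of \cite[Theorem E]{DP}. It can also be seen directly, one variable at a time. The cokernel of $\de_w$ on $\tB_{f+w^\ell}(\IC_X[w])$ is $\bigoplus_{i=0}^{\ell-2}\tB_f(\IC_X)w^i$. Projection to the summand $i=0$ turns $s$ into $s-1/\ell$ and each power of $w$ into an element of $\C[\de_t^{-1}]$. Applying it to \eqref{e:b} shows that $\tb_{(X,f)}(s)$ divides $\tb_{(X\times\A^1,f+w^\ell)}(s-1/\ell)$.

We now prove the claim, which is clear if $\beta=0$. Let $\beta>0$, and consider
\[
\Phi=G+\tau(\eps f+q)\quad\text{on}\quad Y\times(\A^c\setminus\{0\})\times\A^1_\tau\times\A^1_\eps\times\A^m_w.
\]
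Put $S=\{\tau=0,\ w=0\}$ and $T=\{\eps=0\}$. The Thom--Sebastiani formula on smooth varieties gives three estimates.
\begin{enumerate}
\item[(i)] Where $\tau\neq0$, use the \'etale coordinates $\eta=\tau\eps$ and $w'=\tau^{1/\ell}w$. Then $\Phi=(G+\eta f)+q(w')$ has minimal exponent at least $\ta(Y,Z)+\beta>\sigma$.
\item[(ii)] Where $w_i\neq0$, use $v=\eps f+q$ as an \'etale coordinate in place of $w_i$. Then $\Phi=G+\tau v$ has minimal exponent at least $A+1>\sigma$.
\item[(iii)] The restriction $\Phi|_T=G+\tau q$ has minimal exponent at least $A+\mathrm{lct}(\tau q)=A+\beta\geq\sigma$.
\end{enumerate}

The function $\Phi$ is invariant under the $\mathbf G_m$-action giving $\tau,\eps,w_i$ the weights $-\ell,\ell,1$. Every nonempty closed invariant subset of $S$ meets $T$. The locus where $\Phi$ has minimal exponent less than $\sigma$ is closed and invariant. It lies in $S$ by (i) and (ii), and it misses $T$ by (iii). So it is empty.

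Lemma \ref{l:restrict} now applies to $\cN=\Gr_V^\sigma\tB_\Phi$, and gives $[\delta]\in F_0V^1_\eps\cN$. By (i) and (ii), $[\delta]$ is supported on $S$. By (H1), it is therefore killed by $\tau$ and by each $w_i$. It is also killed by the vector field of the action,
\[
\eps\de_\eps-\tau\de_\tau+\frac1\ell\sum_iw_i\de_{w_i}
=\de_\eps\eps-\beta-\de_\tau\tau+\frac1\ell\sum_i\de_{w_i}w_i.
\]
Hence $(\de_\eps\eps-\beta)[\delta]=0$. Since $\beta<1$ and $[\delta]\in V_\eps^1\cN$, this forces
\[
[\delta]\in F_0V_\eps^{i+1}\cN=\eps^iF_0V_\eps^1\cN\quad\text{for all }i\geq0.
\]
By Krull's intersection theorem, the support of $[\delta]$ misses $T$. It is a closed invariant subset of $S$, so it is empty. Thus $\ta(\Phi)>\sigma$.

Finally, $\ta(Y\times\A^m,Z^+)$ is the minimal exponent of $h^+=G+\tau(f+q)$ on $(\xi,\tau)\neq0$. Where $\eps\neq0$, the \'etale coordinates $\tau\eps$ and $\eps^{-1/\ell}w$ turn $\Phi$ into $h^+$. So $\ta(h^+)>\sigma$ where $\xi\neq0$. Where $\tau\neq0$ the same inequality holds by the substitution $w'=\tau^{1/\ell}w$, as in (i). This proves the claim.
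\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
If $\mu\leq A$, then $\ta(Y,Z)=\mu$ by Lemma \ref{l:mu}, and $c+\ta(X,Z)=\mu$ by Propositions \ref{p:upper} and \ref{p:lower}. If $\mu>A$, then $\ta(Y,Z)>A$ by Lemma \ref{l:mu}, and $c+\ta(X,Z)>A$ by Proposition \ref{p:lower} with $\lambda=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By \eqref{e:smooth} we have $A\geq c+k+r$. By Theorem \ref{t:B}, the numbers $\ta(Y,Z)$ and $c+\ta(X,Z)$ are either equal or both greater than $c+k+r$. Now apply \eqref{e:smooth} to $Z$, which has codimension $c+r$ in $Y$.
\end{proof}

\section{Sharpness of the hypotheses}\label{s:sharp}

In this section we prove Theorem \ref{t:D}, using weighted homogeneous examples.

\begin{lem}\label{l:Euler}
Let $Y=\A^n$, with coordinates $x_i$ of positive degrees $d_i$. Suppose that $X$ is homogeneous, that the $f_j$ are homogeneous of degree $e$, and that $Z\setminus\{0\}$ is smooth. If $\omega_X$ lives in degrees at least $\kappa$, then $\ta(X,Z)\geq\kappa/e$.
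\end{lem}

\begin{proof}
The function $h=\sum\eta_jf_j$ on $X\times U$ is a smooth function on a smooth variety near $(Z\setminus\{0\})\times U$. Where $f_j\neq0$, it can replace $\eta_j$ as a coordinate. So each $\Gr_V^\lambda\tB_h(\IC_X\boxtimes\cO_U)$ is supported on $\{0\}\times U$. By Kashiwara's equivalence, $\vartheta=\sum d_i\de_{x_i}x_i$ acts on it semisimply with eigenvalues at most $0$.

Let $m\in F_0\IC_X$ correspond to a form of degree $\kappa'\geq\kappa$. Then $\vartheta(m\delta)=(\kappa'+es)m\delta$. If $m\delta$ lies in $V^\lambda$ but not in $V^{>\lambda}$, it follows that $\kappa'-e\lambda\leq0$.
\end{proof}

\subsection{Cones over complete intersections}

\begin{proof}[Proof of Theorem \ref{t:D}, parts (1) and (2)]
Let $a>0$ and $\alpha>\max\{a,r\}$ be rational. Choose an integer $\kappa$ such that $d=\kappa/a$ and $e=\kappa/\alpha$ are integers with $2\leq e<d$, and put $n=\kappa+d$. Let $X\subseteq Y=\A^n$ be defined by a general form of degree $d$, and let the $f_j$ be general forms of degree $e$. Then $\ta(Y,X)=n/d=1+a$, and $\ta(X,Z)\geq\alpha$ by Lemma \ref{l:Euler}.

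By \cite{CDM2}, general forms of degrees $2\leq d_1\leq d_2\leq\cdots$ define a cone with minimal exponent $\min_i\{i+(n-d_1-\dots-d_i)/d_i\}$. Taking $i=r+1$ gives
\begin{equation}\label{e:cone}
\ta(Y,Z)\leq1+r+a\Big(1-\frac r\alpha\Big)<1+\alpha.
\end{equation}
For (1), take $\alpha$ slightly larger than $k+r$. Since $a<k+r$, we have $a(1-r/\alpha)<k$, so $Z$ is not $k$-Du Bois by \eqref{e:smooth}. For (2), take $a=r$ and $r<\alpha<r+\eps$. By \eqref{e:cone}, $\ta(Y,Z)$ is less than both $\ta(Y,X)+\eps$ and $1+\ta(X,Z)$.
\end{proof}

\subsection{A cyclic quotient of a hypersurface}
We first recall a standard computation. Let $W=V(g)\subseteq\A^{d+1}$ be an isolated singularity, weighted homogeneous of degree $1$, and let $W^\circ=W\setminus\{0\}$. Using logarithmic forms on the weighted blow-up, as in the computation for cones in \cite{SVV}, one has
\[
\cH^i\DB_W^p=H^i(W^\circ,\Omega^p)_{>0},\qquad
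\cH^i\mathbb D\DB_W^{d-p}=H^i(W^\circ,\Omega^p)_{\geq0}
\]
for $i\geq1$ and $p<d$. By local duality, $H^i(W^\circ,\Omega^p)$ is the graded dual of $\mathrm{Ext}^{d-1-i}(\Omega_W^p,\omega_W)$. By the Koszul resolution of $\Omega_W^p$, these Ext groups are the cohomology of
\[
L_p=\big[g^{-1}\Omega^{d+1-p}_{\A^{d+1}}|_W\to g^{-2}\Omega^{d+2-p}_{\A^{d+1}}|_W\to\cdots\to g^{-p-1}\Omega^{d+1}_{\A^{d+1}}|_W\big],
\]
placed in positions $0,\dots,p$, with differential $\frac{dg}g\wedge-$.

These identifications are equivariant for a finite diagonal group $\Gamma$ under which $g$ is semi-invariant. The Du Bois complexes of $W/\Gamma$ are the invariant parts of those of $W$ \cite[Th\'eor\`eme 5.12]{DB}, and likewise for their duals. For $k<d$, we conclude that $W/\Gamma$ is pre-$k$-rational (resp.\ pre-$k$-Du Bois) if $L_p^\Gamma$ lives in positive (resp.\ nonnegative) degrees for all $p\leq k$. If $d\geq3$ and $H^1(L_1)^\Gamma$ has a nonzero element of negative degree, then $W/\Gamma$ is not pre-$1$-Du Bois.

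\begin{proof}[Proof of Theorem \ref{t:D}, part (3)]
Let $W\subseteq\A^8$ be defined by
\[
g=xz+y_1^3+y_2^3+y_3^3+y_4^3+y_5^3+y_6^5.
\]
Let $\Gamma=\mathbf Z/13$ act on $(x,z,y_1,\dots,y_6)$ with characters $(2,0,5,5,5,5,5,3)$, so that $g$ has character $2$. Put
\[
X=W/\Gamma,\qquad f=z-x^{13}.
\]
The action is free off the $z$-axis. So $X$ is normal of dimension $7$, and its singular locus has codimension at least $6$.

\smallskip
\noindent\emph{The variety $X$ is $2$-rational.}
Give $x$ and $z$ degree $1/2$, give $y_1,\dots,y_5$ degree $1/3$, and give $y_6$ degree $1/5$. The volume form $\Omega$ of $\A^8$ has degree $43/15$ and character $30$. The term in position $i$ of $L_p$ lives in degrees at least
\[
\frac{43}{15}-\frac{p-i}2-(i+1).
\]
For $0\leq i\leq p\leq2$ this is positive, except when $i=p=2$. In that case the generator $\Omega/g^3$ has degree $-2/15$. Every variable has degree at least $1/5$, so this generator spans the part of degree at most $0$. Its character is $24\not\equiv0\pmod{13}$. Hence $X$ is pre-$2$-rational, and so $2$-rational.

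\smallskip
\noindent\emph{The divisor of $f$ is not pre-$1$-Du Bois.}
This divisor is $W'/\Gamma$, where $W'\subseteq\A^7$ is defined by
\[
g'=x^{14}+y_1^3+\dots+y_5^3+y_6^5.
\]
Now give $x$ degree $1/14$, and let $\Omega'$ be the volume form of $\A^7$. The class of $\Omega'/g'^2$ in $H^1(L_1)$ is nonzero, because $W'$ is singular. It has character $26\equiv0\pmod{13}$ and degree $\frac1{14}+\frac{28}{15}-2=-\frac{13}{210}<0$.

\smallskip
\noindent\emph{The minimal exponent exceeds $2$.}
Keep the last grading and give $z$ degree $13/14$. Then $f$ is homogeneous of degree $13/14$, and $\omega_X=\omega_W^\Gamma$ lives in degrees at least $28/15$. The divisor of $f$ is smooth off the origin, since $\Gamma$ acts freely on $W'\setminus\{0\}$. Embedding $X$ by homogeneous generators, Lemma \ref{l:Euler} gives
\[
\ta(X,f)\geq\frac{28}{15}\cdot\frac{14}{13}=\frac{392}{195}>2.\qedhere
\]
\end{proof}

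\end{document}
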